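\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\convdist}{\xrightarrow{\mathcal{L}}}
\newcommand{\convprob}{\xrightarrow{\mathbb{P}}}

\title{\bf A phase transition for longest paths\\ in random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform temporal tree has height about $enp$. We ask how much of this height survives in the random temporal graph that the tree approximates. The longest increasing path in the graph has length about $\alpha n$, where $\alpha(1-\alpha)^{(1-\alpha)/\alpha}=p$, and we show that the correction to this term has a phase transition at $p=1/4$. For fixed $p\in(1/4,1)$, the length is within $O(1)$ of the first-moment prediction. For fixed $p<1/4$, it falls short by $n^{(1-2\alpha)/(1-\alpha)}$, up to powers of $\log n$. For $\log^3 n/n\ll p\ll 1/\log n$, the shortfall is asymptotic to $\pi^2enp/(2\log^2 n)$.
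\end{abstract}

\tableofcontents

\section{Introduction}

A temporal network records the moment at which each edge is active. An infection or a message can follow a path only if these moments increase along it. The basic random model is the \emph{random temporal graph}, an Erd\H{o}s--R\'enyi graph $G_{n,p}$ whose edges are put in a uniformly random order. Its connectivity thresholds lie at $p$ of order $\log n/n$ \cite{CRRZ,Becker}.

Atamanchuk, Devroye and Lugosi \cite{ADL} introduced the \emph{uniform temporal tree} $\mathcal T_{n,p}$ as a local model for this graph. One gives independent uniform labels to the edges of the infinite $n$-ary tree, and keeps the vertices joined to the root by a path with decreasing labels below $p$. They proved, for fixed $p$, that $|\mathcal T_{n,p}|/e^{np}$ has an exponential limit and that the height is asymptotic to $enp$. When $np$ exceeds $\log n$, the tree is larger than the graph it describes. A path in the graph then has fewer options, and it must also avoid its own past. This paper measures the resulting loss.

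The model is defined as follows. Give each edge $e$ of $K_n$ an independent label $t_e$, uniform on $[0,n]$, and call the labelled graph $G$. Put $T=np$, so that the edges with $t_e\le T$ form a random temporal graph. A \emph{$k$-path} is a sequence of $k+1$ distinct vertices. It is \emph{increasing} if the labels of its $k$ edges increase and are at most $T$. Let $Y_{n,p}$ be the largest $k$ for which there is an increasing $k$-path.

Broutin, Kam\v{c}ev and Lugosi \cite{BKL} found the leading term of $Y_{n,p}$ for $p=c\log n/n$. Angel, Ferber, Sudakov and Tassion \cite{AFST} proved that $Y_{n,p}\sim enp$ for $\log n/n\ll p\ll1$. Martinsson \cite{Mar} showed that $Y_{n,1}=n-1$ with high probability, as conjectured by Lavrov and Loh \cite{LL}. For constant $p<1$, the construction in \cite{AFST} gives a path of length about $(1-e^{-ep})n$, and finding the true length is posed there as an open problem. We find this length together with its second-order term, which behaves in three different ways depending on $p$.

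Section \ref{sec:results} states the theorems. Section \ref{sec:coupling} develops the tools they share, and Sections \ref{sec:poly}--\ref{sec:sparse} treat one regime each.

\section{Results}\label{sec:results}

We write $L=\log n$ and $(x)_j=x(x-1)\cdots(x-j+1)$. An event holds \emph{with high probability} (whp) if its probability tends to one. The letters $c,C$ denote positive constants that may change from line to line, and inequalities are claimed for large $n$ only.

The number $X_k$ of increasing $k$-paths has mean $\mu_k=(n)_{k+1}p^k/k!$. Define $\alpha\in(0,1)$ and three related quantities by
\[
\alpha(1-\alpha)^{(1-\alpha)/\alpha}=p,\qquad
\theta=\frac{\alpha}{p},\qquad
\lambda=\frac1\alpha\log\frac1{1-\alpha},\qquad
\beta=\frac{1-2\alpha}{1-\alpha}.
\]
As $p$ goes from $0$ to $1$, $\alpha$ increases from $0$ to $1$, $\theta$ decreases from $e$ to $1$, and $\lambda$ increases from $1$ to $\infty$. At $p=1/4$ we have $\alpha=1/2$, $\theta=2$, $\lambda=\log4$ and $\beta=0$. If $p$ is bounded away from $1$, $np\to\infty$, and $k=\alpha n-D$ with $D=o(\alpha n)$, Stirling's formula gives
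\begin{equation}\label{eq:mu}
\log\mu_k=\lambda D+O\Big(\frac{D^2}{\alpha n}\Big)+\frac12\log\frac n\alpha+O(1).
\end{equation}
For fixed $p$, the first moment therefore predicts a length of $\alpha n+L/(2\lambda)+O(1)$. Our first theorem shows that below $1/4$ this prediction is wrong by a power of $n$, and identifies the power.

\begin{theorem}\label{thm:poly}
Let $p=p(n)$ satisfy $L^{-2}\le p\le1/4$. Then, whp,
\[
n^{\beta}L^{-19}-2L\ \le\ \alpha n-Y_{n,p}\ \le\ n^\beta L^{14}.
\]
In particular, for fixed $p\in(0,1/4)$,
\[
\frac{\log(\alpha n-Y_{n,p})}{\log n}\convprob\frac{1-2\alpha}{1-\alpha}\quad\text{as }n\to\infty.
\]
\end{theorem}

The proof is in Section \ref{sec:poly}; the powers of $L$ are not optimized. The next theorem, proved in Section \ref{sec:dense}, says that above $1/4$ the prediction is correct up to a bounded number of edges.

\begin{theorem}\label{thm:dense}
Fix $p\in(1/4,1)$. Then the sequence $Y_{n,p}-\alpha n-L/(2\lambda)$ is tight. Moreover, if $k=\alpha n+O(L)$ and $\mu_k\to\infty$, then
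\[
\frac{X_k}{\mu_k}\convdist e^{\sigma Z-\sigma^2/2},\qquad
\sigma^2=\frac{\alpha\theta^2}{2-\theta}+2\alpha(\theta-\alpha),
\]
where $Z$ is standard normal.
\end{theorem}

The variance $\sigma^2$ diverges as $p\downarrow1/4$. The two theorems imply $Y_{n,p}/n\convprob\alpha$ for every fixed $p\in(0,1)$, which answers the question of \cite{AFST}.

As $p\to0$, the exponent $\beta$ tends to $1$ and the logarithmic factors in Theorem \ref{thm:poly} become important. For $p\ll1/L$ we find the exact asymptotics in Section \ref{sec:sparse}.

\begin{theorem}\label{thm:sparse}
If $L^3/n\ll p\ll1/L$, then
\[
\frac{\log^2n}{enp}\,(\alpha n-Y_{n,p})\convprob\frac{\pi^2}2\quad\text{as }n\to\infty.
\]
\end{theorem}

Since $\alpha=ep(1-O(p))$, for $L^3/n\ll p\ll L^{-2}$ the relative loss against $enp$ is asymptotic to $\pi^2/(2\log^2n)$.

\begin{remark}
The tree suggests where $1/4$ and $\beta$ come from. This explanation is heuristic and is not used below. The variable $W_\vartheta=e^{-\vartheta np}\sum_{v\in\mathcal T_{n,p}}\vartheta^{|v|}$, where $|v|$ is the depth of $v$, has mean one, and $W_1$ is the normalized size studied in \cite{ADL}. For $1<\vartheta<e$, branching random walk theory predicts a power tail whose index $\kappa>1$ solves $\vartheta^{\kappa-1}=\kappa$. A longest path takes $\theta$ steps per unit of time, and $\vartheta=\theta$ gives $\kappa=1/(1-\alpha)$. Thus $p=1/4$ is the point where the variance of $W_\theta$ becomes infinite, and $\beta=2-\kappa$. A typical edge lies on a fraction of order $1/n$ of the long paths. The first moment assigns more than $n$ times this share to about $n^{2-\kappa}$ edges, which is more than they can carry.
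\end{remark}

Corrections of the form $\pi^2/(2\log^2n)$ were predicted for noisy fronts by Brunet and Derrida \cite{BD}. They have been proved for branching random walks with selection \cite{BG}, for Barak--Erd\H{o}s graphs \cite{MR}, and for minimum mean-weight cycles \cite{DSW} (see also \cite{Ding}). Confinement of a walk to a strip, which we use for Theorem \ref{thm:sparse}, is the standard mechanism behind such results. Theorems \ref{thm:poly} and \ref{thm:dense} show that for self-avoiding paths of linear length this correction turns into a power law and then disappears.

Several other ideas are borrowed. Lavrov and Loh \cite{LL} organized the second moment at $p=1$ by common segments. Martinsson \cite{Mar} used size biasing and conjectured a log-normal limit at $p=1$. That the plain second moment on a tree breaks down at speed $2$ was noted in \cite{AFST}. Our proof of Theorem \ref{thm:dense} follows the conditioning method of Robinson and Wormald and of Janson \cite{RW,Jan}; see \cite{Chin} for a recent use. The comparison of a planted structure with a posterior sample comes from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Fractional moments are a standard tool for directed polymers \cite{Com}. The main new steps are an overlap estimate that is valid up to the critical exponent (Lemma \ref{lem:frac}) and a procedure that removes the overlap at a polylogarithmic cost per edge (Lemma \ref{lem:repair}).

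We do not determine the logarithmic factors in Theorem \ref{thm:poly}, or the limiting fluctuations in the first statement of Theorem \ref{thm:dense}.

\section{The planted path coupling}\label{sec:coupling}

Let $k<n$ and $\cS_k=\{\tau\in\mathbb R^k:0<\tau_1<\dots<\tau_k\le T\}$. For a measurable set $\cS\subseteq\cS_k$, an \emph{$\cS$-path} is a $k$-path whose label sequence lies in $\cS$. The number $X=X(G)$ of $\cS$-paths has mean
\[
\mu=(n)_{k+1}n^{-k}\vol(\cS).
\]
Our upper bounds on $Y_{n,p}$ in Theorems \ref{thm:poly} and \ref{thm:sparse} use the following estimate.

\begin{lemma}\label{lem:first}
Let $\xi=(\xi_1,\dots,\xi_k)$ be the first $k$ points of a Poisson process of rate $\theta$. Then
$\mu\le ne^{\lambda(\alpha n-k)}\,\prob(\xi\in\cS)$.
\end{lemma}

\begin{proof}
The density of $\xi$ is at least $\theta^ke^{-\theta T}=\theta^ke^{-\alpha n}$ on $\cS_k$. Also,
\[
(n)_{k+1}n^{-k}=n\prod_{i=1}^k(1-i/n)\le n\exp\Big(n\int_0^{k/n}\log(1-y)\,dy\Big).
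\]
Hence $\mu\le ne^{n\chi(k/n)}\prob(\xi\in\cS)$, where $\chi(x)=\int_0^x\log(1-y)\,dy-x\log\theta+\alpha$. This function is concave, with $\chi(\alpha)=0$ and $\chi'(\alpha)=-\lambda$.
\end{proof}

The \emph{span} of an increasing path is the interval between its first and last labels. The expected number of increasing $(\ell+1)$-paths whose span has length at most $u$ is at most
\begin{equation}\label{eq:burst}
n^{\ell+2}\cdot\frac Tn\cdot\frac{(u/n)^\ell}{\ell!}\le nT\Big(\frac{eu}\ell\Big)^\ell .
\end{equation}

For the lower bounds, suppose $\vol(\cS)>0$. Independently of $G$ and of each other, choose a uniform $k$-path $\gamma$ and a uniform point $\tau\in\cS$. Let $G^*$ be obtained from $G$ by replacing the labels along $\gamma$ with $\tau$. Given $\gamma$, the graph $G^*$ has the law of $G$ conditioned on $\gamma$ being an $\cS$-path. So, for nonnegative $f$,
\begin{equation}\label{eq:plant}
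\ex f(G^*,\gamma)=\frac1\mu\,\ex\sum_{\pi\text{ an $\cS$-path of }G}f(G,\pi).
\end{equation}

For a set $F$ of edges of $\gamma$, let $N_F$ be the conditional expectation, given $(\gamma,\tau)$, of the number of $\cS$-paths of $G^*$ that share exactly the edges of $F$ with $\gamma$. Put $N_m=\sum_{|F|=m}N_F$. The maximal subpaths of $\gamma$ formed by $F$ are its \emph{runs}. We always write
\[
m=|F|,\quad d=k-m,\quad s=\text{number of runs},\quad s_1=\text{number of one-edge runs}.
\]
For given $m,s\ge1$ there are $\binom{m-1}{s-1}\binom{d+1}s$ sets $F$. Let $\cS_F$ be the set of increasing sequences of $d$ labels that avoid the spans of the runs and that form an element of $\cS$ when merged with the labels of $F$.

\begin{lemma}\label{lem:overlap}
For every $F$,
\[
\frac{N_F}\mu\le\frac{2^{s_1}n^m}{(n)_{m+s}}\cdot\frac{\vol(\cS_F)}{\vol(\cS)}.
\]
\end{lemma}

\begin{proof}
An increasing path that shares exactly $F$ with $\gamma$ contains each run as a subpath. The runs are vertex-disjoint and occur in the same order as in $\gamma$. Only the one-edge runs can be reversed. The path is thus specified by the directions of the runs, their positions, and its other $k+1-m-s$ vertices. There are at most $(n-m-s)_{k+1-m-s}$ choices for these vertices. The $d$ new edges are not in $\gamma$, so their labels are independent and uniform. The probability of obtaining an $\cS$-path, summed over the positions, is at most $n^{-d}\vol(\cS_F)$. Now divide by $\mu$.
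\end{proof}

The next lemma turns a bound on overlaps into a long path in the original graph $G$. Put $w=\lceil L^4\rceil$ and $J=\lfloor T/w\rfloor$. The intervals $I_j=((j-1)w,jw]$, $1\le j\le J$, are called \emph{windows}. We call $\tau$ \emph{regular} if every window contains between $w$ and $3w$ of its terms, and at most $3w$ terms exceed $Jw$.

\begin{lemma}\label{lem:repair}
Let $k\le n/2$, and let $M=M(n)\ge0$ be an integer. Suppose that $\tau$ is regular whp and that $\sum_{m>M}N_m/\mu\convprob0$. Then $Y_{n,p}\ge k-100Mw$ whp.
\end{lemma}

We defer the proof to the Appendix.

For the rest of this section take $\cS=\cS_k$, so that $\mu=\mu_k$. Then $\vol(\cS_F)=\Delta^d/d!$, where $\Delta$ is the length of the part of $[0,T]$ outside the spans of the runs. The ratio $\Delta/T$ is the sum of $d+s+1$ of the $k+1$ uniform spacings. It therefore has a beta$(d+s+1,m-s)$ law, and equals $1$ if $m=s$. Lemma \ref{lem:overlap} and the formula for beta moments give, for $q>0$,
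\begin{equation}\label{eq:beta}
\ex\Big(\frac{N_F}\mu\Big)^q\le\Big(\frac{2^{s_1}(k)_m}{(n)_{m+s}\,p^m}\Big)^q\prod_{j=d+s+1}^k\frac j{j+qd}.
\end{equation}

\begin{lemma}\label{lem:frac}
Let $\cS=\cS_k$, $k\le(1-\epsilon)n$ and $0<q\le1$. Suppose that
\[
\eta:=q\,\frac{(1+q)k-qn}{4k}>0.
\]
Then for $1\le m\le k$, with $C$ depending only on $\epsilon$,
\[
\ex\Big(\frac{N_m}\mu\Big)^q\le\exp\Big(CL+\frac{Cn^{1-q}}\eta-\frac{qm}k\log\mu-\frac{\eta md}{2n}\Big).
\]
\end{lemma}

For $k\approx\alpha n$, the condition $\eta>0$ reads $q<\alpha/(1-\alpha)=1-\beta$. It allows $q=1$ exactly when $p>1/4$.

\begin{proof}
Define
\[
a_m=\Big(\frac{(k)_m}{(n)_mp^m}\Big)^q\prod_{j=d+1}^k\frac j{j+qd}.
\]
We have $(j+qd)/j\le2$ for $j>d$, and $(n-m)_s\ge((n-m)/e)^s\ge(\epsilon n/e)^s$. So the right side of \eqref{eq:beta} is at most $a_m(Cn^{-q})^s$. The map $x\mapsto x^q$ is subadditive, and therefore
\begin{equation}\label{eq:sumruns}
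\ex\Big(\frac{N_m}\mu\Big)^q\le a_m\sum_{s\ge1}\frac{(Cm(d+1)n^{-q})^s}{(s!)^2}\le a_m\exp\Big(C\sqrt{m(d+1)n^{-q}}\Big).
\end{equation}
Comparing monotone sums with integrals gives $\log a_m=\Phi(m)+O(L)$, with an absolute implied constant, where
\[
\Phi(x)=q\int_0^x\log\frac{k-y}{p(n-y)}\,dy+\int_{k-x}^k\log\frac y{y+q(k-x)}\,dy .
\]
For $0<x<k$, differentiation yields
\begin{align*}
\Phi'(x)&=q\log\frac{k+q(k-x)}{p(n-x)}-(1+q)\log(1+q),\\
\Phi''(x)&=q\,\frac{(1+q)k-qn}{(n-x)(k+q(k-x))}\ge\frac{2\eta}n .
\end{align*}
Moreover, $\Phi(0)=0$ and $a_k=((n-k)/\mu)^q$. Strong convexity now gives
\[
\log a_m\le CL-\frac{qm}k\log\mu-\frac{\eta md}n .
\]
Put $x=m(d+1)/n\le md/n+1$. The exponent in \eqref{eq:sumruns} is $C\sqrt{xn^{1-q}}\le\eta x/2+C^2n^{1-q}/(2\eta)$. Since $\eta\le1$, the lemma follows.
\end{proof}

\section{The polynomial regime}\label{sec:poly}

In this section $L^{-2}\le p\le1/4$. Then $2\le\theta\le e$, $1\le\lambda<2$ and $2L^{-2}\le\alpha\le1/2$. Put $q_*=\alpha/(1-\alpha)=1-\beta\in[2L^{-2},1]$, and note that $\theta=(1+q_*)^{1/q_*}$.

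\begin{proof}[Proof of Theorem \ref{thm:poly}]
\emph{Existence of a long path.} Let $D=n^\beta L^9$. We may assume $D\le\alpha n/(5L)$, since otherwise $n^\beta L^{14}>\alpha n$. Take
\[
k=\lfloor\alpha n-D\rfloor,\qquad\cS=\cS_k,\qquad M=\lceil D\rceil,\qquad q=(1-1/L)q_*.
\]
Then $q\ge L^{-2}$ and $n^{1-q}\le en^\beta$. By \eqref{eq:mu}, $\log\mu\ge D/2$. Since $(1+q)\alpha-q=\alpha/L$, we have $(1+q)k-qn\ge\alpha n/(2L)$, and hence $\eta\ge1/(8L^3)$. Lemma \ref{lem:frac} gives
\[
\ex\Big(\frac{N_m}\mu\Big)^q\le\exp\Big(CL^3n^\beta-\frac{mD}{2kL^2}-\frac{md}{16L^3n}\Big).
\]
If $M<m\le k/2$, then $d\ge n/(2L^2)$ and $md/(16L^3n)\ge n^\beta L^4/32$. If $m>k/2$, then $mD/(2kL^2)\ge n^\beta L^7/4$. It follows that
\[
\ex\Big(\sum_{m>M}\frac{N_m}\mu\Big)^q\le\sum_{m>M}\ex\Big(\frac{N_m}\mu\Big)^q\to0 .
\]
As $q\le1$, Markov's inequality shows that $\sum_{m>M}N_m/\mu\convprob0$. The number of terms of $\tau$ in a window is binomial with mean $wk/T$, where $2-o(1)\le k/T\le e$. So $\tau$ is regular whp, by Chernoff's bound. Lemma \ref{lem:repair} yields $Y_{n,p}\ge k-100Mw\ge\alpha n-n^\beta L^{14}$ whp.

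\medskip
\emph{Absence of longer paths.} We show that a typical label sequence contains more unusually fast stretches than the whole graph can supply. Now let $q=q_*$, and define
\[
h=\frac{\log(1+q)}q-\frac1{1+q}=\frac1q\int_0^q\frac{y\,dy}{(1+y)^2}\in\Big[\frac q8,\frac q2\Big].
\]
Set
\[
\ell=\Big\lceil\frac{L+10\log L}h\Big\rceil\le5L^3,\qquad y=e^{-h\ell},\qquad B=ny^qL^{-8}.
\]
Then $e^{-1}\le nL^{10}y\le1$, and so $B\ge e^{-1}n^\beta L^{-18}$.

A \emph{burst} is an increasing $(\ell+1)$-path whose span has length at most $u=\ell/((1+q)\theta)$. We have $eu/\ell=e^{-(1+q)h}$. By \eqref{eq:burst}, the expected number of bursts is at most $n^2y^{1+q}\le BL^{-2}$. Hence, whp, $G$ has at most $B$ bursts.

Let $k=\lceil\alpha n-n^\beta L^{-19}+2L\rceil\ge nL^{-2}$. Divide $\{1,\dots,k\}$ into $\lfloor k/(\ell+1)\rfloor$ blocks of $\ell+1$ consecutive indices, ignoring the remainder. A block is \emph{fast} for a label sequence if its first and last labels differ by at most $u$. Let $\cS$ be the set of sequences in $\cS_k$ with at most $B$ fast blocks. If $G$ has at most $B$ bursts, every increasing $k$-path is an $\cS$-path.

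For the Poisson process $\xi$ of Lemma \ref{lem:first}, the blocks are fast independently. Each is fast with probability at least
\[
\prob\Big(\operatorname{Poisson}\Big(\frac\ell{1+q}\Big)=\ell\Big)\ge\frac1{3\sqrt\ell}\exp\Big(\frac{\ell q}{1+q}-\ell\log(1+q)\Big)=\frac{y^q}{3\sqrt\ell}.
\]
The mean number of fast blocks is at least $cny^qL^{-13/2}\ge LB$. Chernoff's bound gives $\prob(\xi\in\cS)\le e^{-B}$. By Lemma \ref{lem:first},
\[
\prob(Y_{n,p}\ge k)\le o(1)+n\exp\big(2n^\beta L^{-19}-2L-B\big)\to0 .\qedhere
\]
\end{proof}

\section{The dense regime}\label{sec:dense}

Fix $p\in(1/4,1)$, so that $\alpha>1/2$, $\theta<2$ and $\lambda>\log4$. Let $k=\alpha n+O(L)$ with $\mu=\mu_k\to\infty$, and take $\cS=\cS_k$. We first bound the second moment. We then find a statistic that accounts for all of it.

\begin{lemma}\label{lem:second}
$\limsup_{n\to\infty}\ex(X/\mu)^2\le e^{\sigma^2}$.
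\end{lemma}

\begin{proof}
By \eqref{eq:plant}, $\ex(X/\mu)^2=\sum_{m=0}^k\ex N_m/\mu$. Lemma \ref{lem:frac} applies with $q=1$ and $\eta\ge c$. It shows that the terms with $\min(m,d)>L^2$ sum to $o(1)$.

Suppose $d\le L^2$. Then \eqref{eq:beta} with $q=1$ gives
\[
\ex N_F\le2^s(n-m)^{d+1-s}\frac{p^d}{d!}\cdot\frac{k!\,(2d+s)!}{(d+s)!\,(k+d)!}\le4^s(n-m)^{d+1-s}\Big(\frac{4p}k\Big)^d .
\]
There are at most $k^{s-1}(d+1)^s/((s-1)!\,s!)$ sets $F$ with $s$ runs. Also, $(n-m)/k=(1+O(L^2/n))(1-\alpha)/\alpha$ and $p(1-\alpha)/\alpha=e^{-\lambda}$. Summing over $s$ gives $\ex N_m\le C(4e^{-\lambda})^de^{C\sqrt d}$. This is summable in $d$, so these terms contribute $O(1/\mu)$.

Suppose finally that $m\le L^2$, and put $z=\theta/2<1$. Uniformly in this range, \eqref{eq:beta} gives
\begin{equation}\label{eq:small}
\ex N_F/\mu\le(1+o(1))\,2^{s_1}z^m(2/n)^s .
\end{equation}
At most $k^s/s!$ sets $F$ have a prescribed sequence of $s$ run lengths. The sum of the bounds \eqref{eq:small} is therefore at most $1+o(1)$ times the convergent series
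\begin{equation}\label{eq:series}
\sum_{s\ge0}\frac{(2\alpha)^s}{s!}(2z+z^2+z^3+\cdots)^s=\exp\Big(\alpha\theta+\frac{2\alpha\theta}{2-\theta}\Big)=e^{\sigma^2+2\alpha^2}.
\end{equation}

For fixed $m$ we can improve \eqref{eq:small}, because the proof of Lemma \ref{lem:overlap} also counted choices of the other vertices that create further common edges. Fix the directions and positions of the runs, and choose the other vertices uniformly without replacement. Let $\zeta$ count the edges of the resulting path that join two of these vertices and belong to $\gamma$. For fixed $i$, there are $(1+o(1))k^i$ ordered choices of $i$ pairwise nonadjacent positions. All $i$ edges in such a choice belong to $\gamma$ with probability $(1+o(1))(2k/n^2)^i$. A stretch of $j\ge2$ adjacent positions has $O(n)$ placements and lies in $\gamma$ with probability $O(n^{-j})$, so the remaining choices contribute $O(1/n)$. Thus $\ex(\zeta)_i\to(2\alpha^2)^i$, and $\prob(\zeta=0)\to e^{-2\alpha^2}$, uniformly in $F$, the directions and the positions.

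So for each fixed $m$ we may multiply \eqref{eq:small} by $e^{-2\alpha^2}$. Dominated convergence in \eqref{eq:series} completes the proof.
\end{proof}

Fix an integer $r\ge2$. For an $\ell$-path $\pi$ with $1\le\ell\le r$ and labels $t_1,\dots,t_\ell$, let
\[
g_\pi=\theta^\ell e^{-\theta(t_\ell-t_1)}\,\1\{t_1<\dots<t_\ell\le T,\ t_\ell-t_1\le r\}.
\]
For a set $S$ of edges, let $\ex_S$ integrate out their labels with respect to the uniform law. Define
\[
\bar g_\pi=\sum_{S\subseteq E(\pi)}(-1)^{|S|}\ex_Sg_\pi,\qquad Z_r=\frac1n\sum_\pi\bar g_\pi,
\]
where the last sum is over all paths with between $1$ and $r$ edges. Integrating out any one label of $\pi$ turns $\bar g_\pi$ into zero. Let $\Gamma_j$ be a sum of $j$ independent exponentials of rate $\theta$, and put
\[
c_\ell=\ex\big[\theta^{\ell-1}e^{-\theta\Gamma_{\ell-1}}\1\{\Gamma_{\ell-1}\le r\}\big],\qquad
v_r=2\alpha\theta(1-p)+\alpha\theta\sum_{\ell=2}^rc_\ell .
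\]
As $r\to\infty$, we have $c_\ell\uparrow(\theta/2)^{\ell-1}$, and so $v_r\uparrow\sigma^2$.

\begin{lemma}\label{lem:clt}
For fixed $r$, $Z_r(G)\convdist\mathcal N(0,v_r)$ and $Z_r(G^*)-Z_r(G)\convprob v_r$.
\end{lemma}

This lemma is also proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $f(x)=\min(e^{x-v_r/2},K)$. By \eqref{eq:plant},
\[
\ex\Big(\frac X\mu-f(Z_r(G))\Big)^2=\ex\Big(\frac X\mu\Big)^2-2\,\ex f(Z_r(G^*))+\ex f(Z_r(G))^2 .
\]
By Lemmas \ref{lem:second} and \ref{lem:clt}, the upper limit of the right side is at most
\[
e^{\sigma^2}-2\,\ex f(\sqrt{v_r}\,Z+v_r)+\ex f(\sqrt{v_r}\,Z)^2 .
\]
As $K\to\infty$, this tends to $e^{\sigma^2}-e^{v_r}$, which tends to zero as $r\to\infty$. In the same successive limits, $f(Z_r(G))$ converges in law to $e^{\sigma Z-\sigma^2/2}$. This proves the second statement. The limit is positive, so $X_k>0$ whp.

Now let $k_0=\alpha n+L/(2\lambda)$, and let $\omega_n\to\infty$ with $\omega_n\le L$. By \eqref{eq:mu}, $\mu_k\to\infty$ for $k=\lfloor k_0-\omega_n\rfloor$, while $\mu_k\to0$ for $k=\lceil k_0+\omega_n\rceil$. Hence $|Y_{n,p}-k_0|\le\omega_n+1$ whp. Since $\omega_n$ may grow arbitrarily slowly, tightness follows.
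\end{proof}

\section{The sparse regime}\label{sec:sparse}

Assume $T\gg L^3$ and $p\ll1/L$. Then $\theta=e-O(p)$, $\lambda\to1$ and $\alpha n\sim eT$. We use three classical facts.
\begin{enumerate}
\item For fixed $x>0$, the range of Brownian motion on $[0,K]$ is at most $x$ with probability $\exp(-(1+o(1))\pi^2K/(2x^2))$ as $K\to\infty$.
\item A Brownian bridge $\mathbb B$ satisfies $\prob(\sup|\mathbb B|\le x)=\exp(-(1+o(1))\pi^2/(8x^2))$ as $x\to0$.
\item The empirical distribution function $\mathbb F_b$ of $b$ independent uniforms on $[0,1]$ can be coupled with $\mathbb B$ so that, for all $y>0$,
\[
\prob\Big(\sup_u\big|b(\mathbb F_b(u)-u)-\sqrt b\,\mathbb B(u)\big|>C\log b+y\Big)\le Ce^{-cy}.
\]
This is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Fix $\delta\in(0,1/4)$. Constants may depend on $\delta$.

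\medskip
\emph{Existence of a long path.} Put $x=\pi^2/(2(1-3\delta)^2L^2)$ and $R=(1-\delta)L$. Cut $[0,T]$ into $\nu=\lfloor T/L^{5/2}\rfloor$ equal \emph{cells}, and let
\[
b=\lfloor(1-x)\alpha n/\nu\rfloor\sim eL^{5/2},\qquad k=\nu b,\qquad\vartheta=k/T\le(1-x)\theta .
\]
Each cell has length $b/\vartheta$, and $k=(1-x-o(L^{-2}))\alpha n$. Let $\cS$ consist of the sequences with exactly $b$ labels in every cell that also satisfy
\begin{equation}\label{eq:strip}
\big|\#\{j:\tau_j\le t\}-\vartheta t\big|\le R/2\quad\text{for all }t\in[0,T].
\end{equation}
All these sequences are regular. The constraints in different cells are separate, so $\vol(\cS)=V^\nu$, where
\[
V=\frac{(b/\vartheta)^b}{b!}\,\prob\Big(\sup_u|b(\mathbb F_b(u)-u)|\le R/2\Big).
\]
Write $V=(e/\vartheta)^be^{-\Lambda}$. Stirling's formula and facts 2 and 3, with $y=\delta L/4$, give
\begin{equation}\label{eq:Lambda}
0\le\Lambda\le(1+o(1))\frac{\pi^2b}{2(1-2\delta)^2L^2}=O(\sqrt L).
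\end{equation}

We bound $\vol(\cS_F)$ cell by cell. A cell with no label of $F$ contributes a factor of at most $V$. Suppose a cell contains $m'\ge1$ labels of $F$, and the spans of the runs cover length $u$ of it. Its factor is at most
\[
\frac{(b/\vartheta-u)^{b-m'}}{(b-m')!}\le\vartheta^{m'-b}e^{b-\vartheta u}=V\vartheta^{m'}e^{\Lambda-\vartheta u}.
\]
A run of $\ell$ edges meets at most $\ell/b+2$ cells. By \eqref{eq:strip}, its span has length at least $(\ell-R)/\vartheta$. Therefore
\[
\frac{\vol(\cS_F)}{\vol(\cS)}\le\big(\vartheta e^{\Lambda/b-1}\big)^me^{(R+2\Lambda)s}.
\]
Since $m\le\alpha n$, we also have
\[
\log\frac{n^m}{(n)_m}\le\frac m\alpha\int_0^\alpha\log\frac1{1-y}\,dy=m(1-\log\theta).
\]
Insert these bounds and $(n-m)_s\ge(n/2)^s$ into Lemma \ref{lem:overlap}. By \eqref{eq:Lambda} and the choice of $x$, there is $c_0>0$ such that
\[
\frac{N_F}\mu\le\big((1-x)e^{\Lambda/b}\big)^m\big(4n^{-\delta}e^{2\Lambda}\big)^s\le e^{-2c_0m/L^2}n^{-\delta s/2}.
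\]
The last bound is a product over the runs, and there are at most $k$ possible runs of each length. Hence
\[
\sum_{m\ge1}e^{c_0m/L^2}\frac{N_m}\mu\le\exp\big(kn^{-\delta/2}L^2/c_0\big)-1 .
\]
Take $M=0$ if $k\le n^{\delta/3}$, and $M=\lceil kn^{-\delta/4}\rceil$ otherwise. In both cases $\sum_{m>M}N_m/\mu\to0$ and $Mw=o(k/L^2)$. Lemma \ref{lem:repair} gives $Y_{n,p}\ge(1-x-o(L^{-2}))\alpha n$ whp.

\medskip
\emph{Absence of longer paths.} Let
\[
k=\Big\lceil\alpha n\Big(1-\frac{\pi^2}{2(1+4\delta)^2L^2}\Big)\Big\rceil,\qquad a=\frac{\pi^2}{2(1+3\delta)^2}.
\]
To a label sequence $\tau$ we associate the walk $S_j=j-e\tau_j$. Now call an increasing path a \emph{burst} if it has $\ell+1\le L^3$ edges and $S_{\ell+1}-S_1\ge(1+\delta)L$. By \eqref{eq:burst}, the expected number of bursts with a given $\ell$ is at most $nT(1-(1+\delta)L/\ell)^\ell\le Tn^{-\delta}$. So, whp, $G$ has at most $Tn^{-\delta/2}$ bursts. Assume this, and consider the walk of any increasing $k$-path.

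By fact 1, we can fix $K$ so that Brownian motion on $[0,K]$ has range at most $1+2\delta$ with probability less than $e^{-aK}/2$. Divide the walk into $\nu=\lfloor(k-1)/b\rfloor$ blocks of $b=\lceil KL^2\rceil$ steps, ignoring the remainder. A block is \emph{narrow} if the range of $S$ on it is at most $(1+2\delta)L$. We claim that all but $o(\nu)$ blocks are narrow, uniformly over the path.

Collect consecutive blocks into groups of $\lfloor L/(2K)\rfloor$, the last group possibly being shorter. There are $O(k/L^3)$ groups, each with fewer than $L^3-1$ steps. At most $Tn^{-\delta/2}$ groups contain a burst. These contain $o(\nu)$ blocks, and $S$ rises by at most $L^3$ across each of them.

In any other group, $S$ stays within $(1+\delta)L$ of its running minimum, started afresh at the beginning of the group. So this minimum falls by at most $(1+\delta)L$ more than $S$ does across the group. Now $S_1\le1$ and $S_{\nu b+1}\ge k-b-eT$. The total fall of the running minima in the burst-free groups is therefore at most
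\[
eT-k+b+1+L^3Tn^{-\delta/2}+O(k/L^2)=o(k/L).
\]
Here we used $eT-k=O(k(p+L^{-2}))$, $p\ll1/L$ and $k\gg L^3$. Thus the running minimum falls by more than $\delta L$ in only $o(k/L^2)=o(\nu)$ of these blocks. The others are narrow, which proves the claim.

Let $\cS$ be the set of sequences that satisfy the claim. For the Poisson process $\xi$, the steps of $S$ are independent, with mean $1-e/\theta=o(1/L)$ and variance tending to one. By Donsker's theorem, each block is narrow with probability at most $e^{-aK}/2$. The blocks are independent, so
\[
\prob(\xi\in\cS)\le2^\nu\big(e^{-aK}/2\big)^{(1-o(1))\nu}=\exp\big(-(a-o(1))k/L^2\big).
\]
Since $k/L^2\gg L$ and $a>\pi^2/(2(1+4\delta)^2)$, Lemma \ref{lem:first} shows that whp there is no $\cS$-path. Hence $Y_{n,p}<k$ whp. Letting $\delta\downarrow0$ in both parts proves the theorem.
\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:repair}}

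Given $(G,\gamma,\tau)$, let $\gamma'$ be a uniformly chosen $\cS$-path of $G^*$. By \eqref{eq:plant}, the conditional law of $\gamma$ given $G^*$ is also uniform on these paths. So $(G^*,\gamma')$ and $(G^*,\gamma)$ have the same distribution. The same identity gives $\prob(X(G^*)\le\epsilon\mu)\le\epsilon$ for every $\epsilon>0$. By Jensen's inequality,
\[
\prob\big(|E(\gamma)\cap E(\gamma')|>M\big)\le\epsilon+\ex\min\Big(1,\sum_{m>M}\frac{N_m}{\epsilon\mu}\Big)=\epsilon+o(1).
\]
Thus, whp, the two paths share at most $M$ edges. An increasing path of $G^*$ that uses no edge of $\gamma$ is also increasing in $G$. This settles the case $M=0$. If $13Mw>n/10$, the conclusion is trivial. Assume from now on that $M\ge1$ and $13Mw\le n/10$.

\medskip
\emph{Bridges.} Consider an increasing $k$-path of $G^*$ with regular labels. Let $U$ be the set of vertices not on it. Let $A_j$ be the set of final vertices of its first $w$ edges with labels in $I_j$. Put $\ell=\lceil L\rceil$. For $i<j<i'$ and $Q\subseteq U$, an \emph{$(i,j,i')$-bridge avoiding $Q$} is an increasing path from $A_i$ to $A_{i'}$, with labels in $I_j$, whose $\ell$ inner vertices lie in $U\setminus Q$. Window $j$ is \emph{$Q$-blocked} if there is no such bridge for some $i<j<i'$. A $Q$-blocked window stays blocked when $Q$ is enlarged. We show that, whp, the planted path $\gamma$ has the following property:
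\begin{equation}\label{eq:robust}
\text{for every $Q\subseteq U$ with $|Q|\le13Mw$, fewer than $M$ windows are $Q$-blocked.}
\end{equation}

Condition on $(\gamma,\tau)$ with $\tau$ regular, and fix $Q$. The edges meeting $U$ have independent uniform labels. Split $U\setminus Q$ into layers $U_1,\dots,U_\ell$ of size at least $n/(3\ell)$. Split every window into $\ell+1$ equal subintervals. A given edge meeting $U$ has its label in a given subinterval with probability $\rho=w/((\ell+1)n)$.

Fix $i<j<i'$ and put $V_0=A_i$. For $1\le r\le\ell$, let $V_r$ be the set of vertices of $U_r$ joined to $V_{r-1}$ by an edge with label in the $r$-th subinterval of $I_j$. Different steps examine different edges. Given the earlier steps, $|V_r|$ is binomial with mean at least
\[
\frac n{6\ell}\min(1,\rho|V_{r-1}|)=\min\Big(\frac n{6\ell},\frac{w|V_{r-1}|}{6\ell(\ell+1)}\Big).
\]
This is at least $cL^6$ when $|V_{r-1}|\ge w$. By Chernoff's bound and induction, with probability at least $1-\ell e^{-cL^6}$ we have $|V_r|\ge\min(n/(12\ell),e^rw)$ for all $r$. In that case $|V_\ell|\ge n/(12\ell)$. The probability that no edge from $V_\ell$ to $A_{i'}$ has its label in the last subinterval is then at most $\exp(-\rho wn/(12\ell))\le e^{-cL^6}$.

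Let $\mathcal B_j$ be the event that this layered construction produces no bridge for some pair $i,i'$. It contains the event that $j$ is $Q$-blocked. A union bound over $i,i'$ gives $\prob(\mathcal B_j)\le e^{-cL^6}$.

Consider the indicators $\1\{t_e\in I\}$, where $e$ meets $U$ and $I$ is a subinterval. They are independent for different $e$, and for each $e$ at most one of them is nonzero. They are therefore negatively associated \cite{DR}. The events $\mathcal B_j$ are decreasing and depend on disjoint sets of these indicators. So any $M$ of them occur together with probability at most $e^{-cML^6}$. There are only $\exp(O(ML^5))$ choices for $Q$ and the $M$ windows, and \eqref{eq:robust} follows.

By equality in distribution, whp $\gamma'$ also has regular labels and satisfies \eqref{eq:robust}.

\medskip
\emph{The repair.} From now on, $U$ and the sets $A_j$ refer to $\gamma'$. A window is \emph{dirty} if it contains the label of a common edge of $\gamma$ and $\gamma'$, and \emph{clean} otherwise. A window $j<J$ is \emph{safe} if $j$ and $j+1$ are both clean. At most $M$ windows are dirty, and at most $2M+1$ are not safe. If none is safe, then $k\le3w(2M+2)$ and there is nothing to prove.

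Otherwise, set $Q=\emptyset$ and enter $\gamma'$ at a vertex of $A_{j}$, where $j$ is the first safe window. Let $i$ be the last window of the current stretch of clean windows. If $i=J$, follow $\gamma'$ to $A_i$ and stop. If not, make the following \emph{attempts} for $j=i+1,i+2,\dots$ in turn.
\begin{enumerate}
\item Let $i'$ be the first safe window after $j$. If there is none, follow $\gamma'$ to $A_i$ and stop.
\item Add to $Q$ every vertex of $U$ that lies on an edge of $\gamma$ with label in $I_j$. This adds at most $6w$ vertices.
\item If there is an $(i,j,i')$-bridge avoiding $Q$, follow $\gamma'$ to its first vertex, cross it, and add its inner vertices to $Q$. Then repeat the procedure with the clean stretch that continues from $i'$. If there is no such bridge, the attempt fails and we move to the next $j$.
\end{enumerate}

We always enter $\gamma'$ in a safe window, so each exit from $\gamma'$ lies in a later window than the preceding entry. The result is thus an increasing path of $G^*$, and its vertices are distinct because the bridges avoid $Q$. It contains no edge of $\gamma$: we follow $\gamma'$ only in clean windows, and step 2 excludes the edges of $\gamma$ from the bridges.

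Each successful attempt passes a dirty window, so there are at most $M$ successes. Suppose there were $M$ failures. At the time of the $M$-th, we would have $|Q|\le12Mw+M\ell\le13Mw$, and $M$ distinct windows would be $Q$-blocked. This contradicts \eqref{eq:robust}.

Every window whose $\gamma'$-edges are not all used is an attempted window, a window that is not safe, or a window of entry or exit. There are at most $6M+4$ of these. Including the labels beyond $Jw$, we lose at most $3w(6M+5)\le100Mw$ edges.
\qed

\subsection*{Proof of Lemma \ref{lem:clt}}

Constants may depend on $r$. The function $g_\pi$ is bounded, and it vanishes unless all labels of $\pi$ lie within distance $r$ of each other. Consider the expectation of a product of a fixed number of functions $g$, evaluated at independent uniform variables, some of which are shared between factors. Suppose there are $a$ distinct variables. Link two variables if they occur in a common factor, and let $b$ be the number of connected components. The expectation is then $O(n^{-(a-b)})$. Replacing some occurrences of one variable by an independent copy raises $a$ by one and $b$ by at most one, so it does not decrease $a-b$.

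\medskip
\emph{Variance.} We have $\ex Z_r=0$. Also $\ex\bar g_\pi\bar g_{\pi'}=0$ unless $\pi'$ is $\pi$ or its reversal. The one-edge paths contribute $n^{-2}\binom n2(2\theta)^2p(1-p)\to2\alpha\theta(1-p)$ to the variance. Let $\ell\ge2$, and let $\pi,\pi'$ have the same edge set. The bound above gives
\[
\ex\bar g_\pi\bar g_{\pi'}=\ex\bar g_\pi g_{\pi'}=\ex g_\pi g_{\pi'}+O(n^{-\ell}).
\]
The product $g_\pi g_{\pi'}$ vanishes if $\pi'$ is the reversal of $\pi$, while
\[
\ex g_\pi^2\sim\frac T{n^\ell}\int_0^r\theta^{2\ell}e^{-2\theta u}\frac{u^{\ell-2}}{(\ell-2)!}\,du=n^{1-\ell}\alpha\theta c_\ell .
\]
There are $(1+o(1))n^{\ell+1}$ such paths, so the variance of $Z_r(G)$ tends to $v_r$.

\medskip
\emph{Higher cumulants.} Fix $j\ge3$. The joint cumulant of $\bar g_{\pi_1},\dots,\bar g_{\pi_j}$ vanishes unless these paths are connected through shared edges. Suppose they are, and that their union has $a$ edges. Expand the cumulant into products of moments, and expand each $\bar g$ by its definition. Every term is an expectation of the type considered above, obtained from $\ex\prod_ig_{\pi_i}$ by introducing independent copies of variables. So the cumulant is $O(n^{-(a-1)})$. The union has at most $a+1$ vertices, so there are $O(n^{a+1})$ such families. The $j$-th cumulant of $Z_r(G)$ is therefore $O(n^{2-j})$. This proves asymptotic normality.

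\medskip
\emph{The effect of planting.} Paths with no edge in $\gamma$ contribute equally in $G$ and $G^*$.

Next consider the $\ell$-paths with exactly $a$ edges in $\gamma$, where $1\le a<\ell$. There are $O(n^{\ell+1-a})$ of them. Condition on $\gamma$ and on arbitrary values for its labels. Each $\bar g_\pi$ has conditional mean zero, and terms with different sets $E(\pi)\setminus E(\gamma)$ are uncorrelated. Each such set arises from $O(1)$ paths, because $\gamma$ has maximum degree two.

Moreover, $(\ex_Sg_\pi)^2\le C\,\ex_Sg_\pi$, and $\ex_Sg_\pi$ has conditional mean $O(n^{-(\ell-a)})$. Indeed, if some common edge lies outside $S$, the $\ell-a$ labels off $\gamma$ must lie within $r$ of its label. Otherwise the conditional mean is $\ex g_\pi=O(n^{-(\ell-1)})$. So the contribution of these paths to $Z_r$ has second moment $O(1/n)$, both in $G$ and in $G^*$.

It remains to consider the $O(n)$ subpaths of $\gamma$, in either direction. In $G$, their terms are bounded and centred, and terms with different edge sets are uncorrelated. Their contribution has second moment $O(1/n)$. In $G^*$, the one-edge subpaths contribute $2k\theta(1-p)/n\to2\alpha\theta(1-p)$. For $\ell\ge2$ we have $\bar g_\pi=g_\pi+O(1/n)$, and $g_\pi=0$ for reversed subpaths. The spacings of $\tau$ can be written as $TE_i/(E_1+\dots+E_{k+1})$ with independent standard exponentials $E_i$, and $k/T\to\theta$. By the law of large numbers, the forward $\ell$-subpaths contribute $\alpha\theta c_\ell+o(1)$ in probability. These contributions add up to $v_r$.
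\qed

\end{document}
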